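# An L-A pair for the Dyson gas cloud without vorticity and a new integrable case in dimension six

Claude

*Autonomous unpublished manuscript*

*We construct an L-A pair for the rotating ellipsoid of monatomic gas, valid on the invariant manifold of zero vorticity. With its help the general precessing motion is found in theta functions. The spectral curve has genus seven, and the shape of the cloud evolves linearly on an abelian variety of dimension three. The same L-A pair yields a new integrable gas cloud in dimension six.*

## 1. Introduction

An ellipsoidal cloud of ideal gas expanding into vacuum is governed by a finite-dimensional Hamiltonian system, due to Ovsyannikov [14] and Dyson [4]. For a monatomic gas, Anisimov and Lysikov [1] found an additional integral. Gaffet showed that this system is Liouville integrable on the invariant manifold of zero vorticity. He did so first without rotation [5], then for rotation about a fixed axis [6], and finally in general, by means of two integrals of degree six [7] (see also [2], [18]). The equations have been solved for rotation about a fixed axis and for certain degenerate precessions [8], [9]. The general precessing motion was left open in [9]. Tsiganov [17] found an L-A pair for the cloud which does not rotate. As far as we know, neither an L-A pair nor the solution has been found in the general case.

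In this paper we give both. We use the scheme which Dragović and Gajić [3] applied to the Apel'rot top. One asks for an L-A pair which holds only on an invariant relation. It determines the motion up to a rotation, and that rotation is left to a Riccati equation. Here the relation is the vanishing of the vorticity. The L-A pair is constructed in section 2. In section 3 we express the motion in theta functions, for all initial data outside a proper algebraic subset. It follows that these solutions have the Painlevé property, which Gaffet had observed in special cases. In section 4 we obtain a new integrable case in dimension six.

The variables and the time $\tau$ used below are Gaffet's, and the matrix $v^2+3W$ is suggested by his integrals. Our spectral parameter runs over the determinantal representations of a plane cubic. It is classical that these form an elliptic curve (see [19], and [16] for the corresponding relation among traces). Elliptic spectral parameters go back to Krichever [12], among others, and the algebra in lemma 6 is a variant of the Clifford algebra of a binary cubic [10].

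## 2. The Gaffet case

The gas particle with label $\mathbf l\in\mathbb R^3$ is at the point $F(t)\mathbf l$, where $\det F>0$. For a monatomic gas, in suitable units,
$$\ddot F=(\det F)^{-2/3}F^{-T}.\tag{1}$$
The energy, the angular momentum and the vorticity
$$\mathcal E=\tfrac12\operatorname{tr}\dot F\dot F^T+\tfrac32(\det F)^{-2/3},\qquad J=\dot FF^T-F\dot F^T,\qquad K=F^T\dot F-\dot F^TF$$
are conserved. The Gaffet case is the restriction of (1) to the invariant manifold
$$K=0.\tag{2}$$

Let a prime denote $d/d\tau$, and put
$$r=(\det F)^{1/3},\quad d\tau=\frac{dt}{r^2},\quad \Phi=\frac Fr,\quad v=\Phi'\Phi^{-1},\quad W=(\Phi\Phi^T)^{-1}.\tag{3}$$
Then $\operatorname{tr}v=0$, $\det W=1$ and $W'=-v^TW-Wv$. Scalars are identified with scalar matrices. The velocity gradient $S=\dot FF^{-1}=\dot r/r+v/r^2$ satisfies $\dot S+S^2=r^{-4}W$, that is, $v'+v^2+r^3\ddot r=W$. Since $K=F^T(S-S^T)F$, the relation (2) means that $v=v^T$. Thus, on (2),
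$$v'=W-v^2+\phi,\qquad W'=-vW-Wv,\qquad \phi=\tfrac13\operatorname{tr}(v^2-W).\tag{4}$$

We shall consider (4) for arbitrary complex $3\times3$ matrices with $\operatorname{tr}v=0$. The non-symmetric solutions are auxiliary: they do not describe a cloud with vorticity. Let $e_2(Y)$ be the second elementary symmetric function of the eigenvalues of $Y$, and let
$$x=\det W,\qquad \Omega=[W,v],\qquad y=\det\Omega,\qquad L=[\operatorname{adj}W,v].\tag{5}$$

**Lemma 1.** *The numbers $x,y$ and the matrix $L$ are constant along (4). For the gas cloud, $x=1$, $y=0$ and $L=-J$.*

*Proof.* From (4) we get $\Omega'=-2(v\Omega+\Omega v)$. As $\operatorname{tr}v=0$, both $x$ and $y$ are constant. The matrix $N=\operatorname{adj}W$ satisfies $N'=vN+Nv$, so $L'=[N,v^2]+[N,W-v^2]=0$. For the cloud, $\Omega$ is skew-symmetric and $J=[S,FF^T]=[v,W^{-1}]$. $\square$

Put $a=\operatorname{tr}v^2$, $b=\operatorname{tr}v^3$ and
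$$Z=v^2+3W,\qquad Q(p)=p_0+p_1v+p_2Z,\qquad f(p)=\det Q(p).\tag{6}$$

**Lemma 2.** *If $p(\tau)$ solves*
$$p_0'=-\phi p_1+\tfrac29bp_2,\qquad p_1'=-\tfrac43p_0+\left(\tfrac a3-2\phi\right)p_2,\qquad p_2'=-\tfrac13p_1,\tag{7}$$
*then $Q=Q(p(\tau))$ satisfies $Q'=-\frac23(vQ+Qv)$. Two solutions of (4) which have the same cubic form $f$ at one instant have the same $f$ at all times.*

*Proof.* By (4) and the identity $v^3=\frac a2v+\frac b3$,
$$v'=\tfrac13Z-\tfrac43v^2+\phi,\qquad Z'=-\tfrac23(vZ+Zv)+\left(2\phi-\tfrac a3\right)v-\tfrac29b.\tag{8}$$
This gives the first claim. Hence $\det Q(p(\tau))$ is constant along every solution of (7). Now
$$f=p_0^3+(\operatorname{tr}Z)\,p_0^2p_2-\tfrac a2p_0p_1^2+\tfrac b3p_1^3+\dots,\qquad \phi=\tfrac19(4a-\operatorname{tr}Z).$$
So the coefficients of (7) are linear in those of $f$, and the coefficients of $f$ satisfy a closed system of differential equations. $\square$

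Two solutions with the same $f$ will be called *partners*. To describe them, suppose that $v$ has simple spectrum and pass to a basis in which $v=\operatorname{diag}(v_1,v_2,v_3)$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$, let
$$\begin{gathered}u_k=v_i-v_j,\qquad \delta=u_1u_2u_3,\qquad w_k=W_{kk},\qquad \pi_k=W_{ij}W_{ji},\\ \alpha_+=W_{12}W_{23}W_{31},\qquad \alpha_-=W_{21}W_{32}W_{13},\qquad\alpha=\alpha_++\alpha_-.\end{gathered}$$

**Lemma 3.** *For a fixed $v$, the changes of $W$ which preserve $f$ are those of the form*
$$w_k\mapsto w_k,\qquad \pi_k\mapsto\pi_k+\varepsilon u_k,\qquad \alpha\mapsto\alpha+\varepsilon\left(\textstyle\sum u_kw_k-\frac\delta3\right),\qquad\varepsilon\in\mathbb C.\tag{9}$$
*They send $x$ to $x-\varepsilon\delta/3$. Thus, for a fixed $f$, the quantities $\pi_k$ and $\alpha$ are affine functions of $x$. Moreover,*
$$y^2=R(x),\qquad\det(\mu-L)=\mu^3+G(x)\mu+xy,\tag{10}$$
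*where*
$$R=\delta^2(\alpha^2-4\pi_1\pi_2\pi_3)=108x^3+\dots,\qquad G=\sum u_k^2\left(\pi_i\pi_j-w_k\alpha+w_k^2\pi_k\right),\tag{11}$$
*and $\deg G\le1$. The functions $\operatorname{tr}W$, $e_2(W)$ and $e_2(\Omega)+9x$ depend only on $f$.*

*Proof.* With $q_k=p_0+p_1v_k+p_2(v_k^2+3w_k)$ we have
$$f=q_1q_2q_3-9p_2^2\sum\pi_kq_k+27p_2^3\alpha.$$
The terms linear in $p_2$ determine the $w_k$. The remaining terms determine $\sum\pi_k$, $\sum\pi_kv_k$ and $3\alpha-\sum\pi_k(v_k^2+3w_k)$. Since $\sum u_k=\sum u_kv_k=0$ and $\sum u_kv_k^2=-\delta$, we obtain (9). The change of $x$ follows from $x=w_1w_2w_3-\sum\pi_kw_k+\alpha$.

Next, $\Omega_{ij}=(v_j-v_i)W_{ij}$, so $y=\delta(\alpha_--\alpha_+)$. Together with $\alpha_+\alpha_-=\pi_1\pi_2\pi_3$ this gives $R$.

Similarly $L_{ij}=(v_j-v_i)N_{ij}$ and $N_{ij}N_{ji}=\pi_i\pi_j-w_k\alpha+w_k^2\pi_k$, so $e_2(L)=G$. Under (9), the coefficient of $\varepsilon^2$ in $G$ is $\delta\sum u_k=0$. From $WLW=-x\Omega$ we get $\det L=-xy$.

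Finally, $e_2(W)=\sum(w_iw_j-\pi_k)$, $e_2(\Omega)=\sum u_k^2\pi_k$ and $\sum u_k^3=3\delta$. $\square$

By (10), the polynomials $R$ and $G$ do not depend on the ordering of the $v_k$. So their coefficients are rational functions of the coefficients of $f$. Let $E$ be the curve $y^2=R(x)$. For $P=(x,y)\in E$ put
$$W(P)=\begin{pmatrix}w_1&1&\pi_2/\alpha_+\\ \pi_3&w_2&1\\ \alpha_+&\pi_1&w_3\end{pmatrix},\qquad \pi_k=\pi_k(x),\quad\alpha_+=\frac12\left(\alpha(x)-\frac y\delta\right),$$
and $L(P)=[\operatorname{adj}W(P),v]$. Define a traceless matrix $A(P)$ by
$$A_{ij}=\frac{W_{ij}(P)}{v_j-v_i}\ \ (i\ne j),\qquad [W(P),A]_{12}=v_1+v_2,\qquad[W(P),A]_{23}=v_2+v_3.\tag{12}$$
The last two equations determine the diagonal of $A$.

**Theorem 1.** *The coefficients of $R$ and $G$ are first integrals of (4). Wherever $v$ has simple spectrum,*
$$\frac d{d\tau}L(P)=[L(P),A(P)],\qquad P\in E.\tag{13}$$
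*In particular, (13) is an L-A pair for the equations (1) on the manifold (2).*

*Proof.* Fix an instant and a point $P$ with $\alpha_+\neq0$. This excludes finitely many points. The solution of (4) which starts at $(v,W(P))$ is a partner of the given one. By lemma 1 it keeps the values of $x$, $y$ and $e_2(L)$. By (10), $R(x)$ and $G(x)$ are constant for this $x$, and hence so are the polynomials $R$ and $G$.

At nearby times this partner is conjugated to the pair $(v,W(P))$ by a matrix $h(\tau)$ with $\det h=1$. Put $A=h^{-1}h'$. In the new basis, the right-hand sides of (4) acquire the terms $[v,A]$ and $[W(P),A]$. The equations (12) express that $v$ stays diagonal and that $W_{12}=W_{23}=1$. Since $hL(P)h^{-1}$ is constant, (13) follows. $\square$

**Note.** The transposition $F\mapsto F^T$ preserves (1) and exchanges $J$ and $-K$. So (13) also serves for a cloud which has vorticity but no angular momentum.

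## 3. Integration of the Gaffet case

The spectral curve is
$$\Gamma:\qquad y^2=R(x),\qquad\mu^3+G(x)\mu+xy=0.\tag{14}$$
Let $\Delta=4G^3+27x^2R$. A solution of (4) will be called *generic* if:

i) at $\tau=0$, the matrix $v$ has simple spectrum and $\pi_1\pi_2\pi_3\ne0$;

ii) the polynomial $R\Delta$ has only simple roots;

iii) $\Delta(\det W)\neq0$.

For the cloud we have $R(1)=0$, so four coefficients of $R$ and $G$ remain free, and iii) follows from ii).

**Lemma 4.** *These four integrals are independent. The non-generic initial data of the cloud lie in a proper algebraic subset.*

*Proof.* We first show that almost every pair $R=108x^3+\dots$, $G$ occurs for complex matrices. Take $w_k=0$. Then $\alpha=x$ and $\pi_k=-3u_k(x-\rho_k)/\delta$, with arbitrary $\rho_k$. With $\Pi=\prod(x-\rho_k)$, the formulae (11) become
$$R=108\,\Pi+\delta^2x^2,\qquad G=\frac9\delta\sum\frac{u_k\Pi}{x-\rho_k}.$$
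Given $R$ and $G$, let $\Pi=(R-sx^2)/108$, with roots $\rho_k$, and consider the equation in $s$
$$s\prod G(\rho_k)=729\prod\frac{d\Pi}{dx}(\rho_k).$$
The left side has degree at most two. The right side is a multiple of the discriminant of $\Pi$, and has degree three if $R(0)\ne0$. So there is a root $s$. The left side vanishes only for $s=0$ and $s=R(x_G)/x_G^2$, where $G(x_G)=0$. For almost all $R$ and $G$ the discriminant does not vanish at these values, so both sides are non-zero at the root. Put $\delta=\sqrt s$ and $u_k=\delta G(\rho_k)/(9\frac{d\Pi}{dx}(\rho_k))$. Then $\sum u_k=0$ because $\deg G\le1$, and $u_1u_2u_3=\delta$. These data give the prescribed $R$ and $G$.

At a root $x_0$ of $R$ we have $\alpha_\pm=x_0/2\neq0$, so $W$ can be taken symmetric, with $\pi_1\pi_2\pi_3\ne0$. The scaling $(v,W)\mapsto(cv,c^2W)$ makes $x_0=1$. Hence complex symmetric pairs with $\det W=1$ realize almost all $R,G$ with $R(1)=0$. Almost all of these satisfy ii), as one sees by taking for $G$ a large constant. Such pairs form an irreducible variety, in which the real pairs with $W>0$ are Zariski dense. $\square$

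From now on the solution is generic. Let $\sigma(x,y,\mu)=(x,-y,-\mu)$. Let $\mathcal P$ be the identity component of the kernel of the norm map
$$\operatorname{Jac}\Gamma\to\operatorname{Jac}(\Gamma/\sigma)\times E.$$

**Lemma 5.** *The affine curve (14) is smooth and irreducible, of genus 7. It has one point $\infty$ at infinity, where $\mu,x,y$ have poles of orders $5,6,9$. The variety $\mathcal P$ has dimension 3.*

*Proof.* The discriminant $-\Delta$ of the covering $\Gamma\to E$ has ten simple zeros on $E$. So the affine curve is smooth and has ten simple branch points. At the infinite point of $E$ the function $xy$ has a pole of order 5, and $\mu^3\sim-xy$. The covering is therefore totally ramified there, and $2g-2=12$.

The involution $\sigma$ has four fixed points, namely $\infty$ and the three points with $y=\mu=0$. So $\Gamma/\sigma$ has genus 3. Since $dx/y$ is odd under $\sigma$, we get $\dim\mathcal P=7-3-1$. $\square$

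The function $k=-2x/\mu$ has a simple pole at $\infty$. From $\mu^6\sim108x^5$ we find
$$x\sim\tfrac{27}{16}k^6,\qquad\mu\sim-\tfrac{27}8k^5.\tag{15}$$

Let $p(\tau)$ be a solution of (7) with $f(p)=0$ and $p_2(0)\ne0$. For every partner choose a vector $\xi(\tau)\ne0$ such that
$$\xi'=\tfrac23v\xi,\qquad Q(p)\xi=0.\tag{16}$$
By lemma 2, the second condition holds for all $\tau$ if it holds for $\tau=0$.

**Theorem 2.** *There are commuting scalar differential operators $\mathcal L_\mu,\mathcal L_x,\mathcal L_y$ in $\tau$, the same for all partners, such that*
$$\mathcal L_\mu\xi=L\xi,\qquad\mathcal L_x\xi=x\xi,\qquad\mathcal L_y\xi=y\xi.\tag{17}$$
*They define an embedding $h\mapsto\mathcal L_h$ of the ring of regular functions on $\Gamma\setminus\infty$. If $h\sim ck^m$ at $\infty$, then $\mathcal L_h=c\,\partial_\tau^m+\dots$*

Give $v$ the weight 1 and $Z$ the weight 2. Let $\mathcal M_m$ consist of the sums $\sum c_\omega(\tau)\,\omega\xi$, where $\omega$ runs over the words in $v,Z$ of weight at most $m$. The coefficients $c_\omega$ are holomorphic near $\tau=0$ and are the same for all partners. For expressions of weight $m$, the sign $\equiv$ means equality modulo $\mathcal M_{m-1}$. Put
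$$\zeta_j=(Zv)^j\xi,\qquad\eta_{3j}=\zeta_j,\quad\eta_{3j+1}=v\zeta_j,\quad\eta_{3j+2}=v^2\zeta_j.$$

**Lemma 6.** *$\mathcal M_m$ is spanned by $\xi,\xi',\dots,\xi^{(m)}$. Moreover, $\xi^{(5)}\equiv\frac{16}{243}\eta_5$ and $\xi^{(6)}\equiv\frac{16}{729}\eta_6$.*

*Proof.* Apply the Cayley–Hamilton theorem to $p_1v+p_2Z$, with arbitrary $p_1,p_2$. It shows that
$$v^3,\qquad v^2Z+vZv+Zv^2,\qquad vZ^2+ZvZ+Z^2v$$
are combinations of words of lower weight, with coefficients determined by $f$.

By (16), $Z\zeta_0\equiv0$. If $Z\zeta_j\equiv0$, the third relation gives $Z\zeta_{j+1}=Z^2v\zeta_j\equiv0$. So, for all $j$,
$$v^3\zeta_j\equiv0,\qquad Z\zeta_j\equiv0,\qquad Zv\zeta_j=\zeta_{j+1},\qquad Zv^2\zeta_j\equiv-v\zeta_{j+1}.\tag{18}$$
Hence $\mathcal M_m$ is spanned by $\eta_0,\dots,\eta_m$.

By (8) and (16), differentiation maps $\mathcal M_m$ into $\mathcal M_{m+1}$. Suppose that $\zeta_j'\equiv\frac23v\zeta_j$, which is true for $j=0$. Then (8) and (18) give
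$$\begin{gathered}(v\zeta_j)'\equiv-\tfrac23v^2\zeta_j,\qquad(v^2\zeta_j)'\equiv\tfrac13\zeta_{j+1},\\ \zeta_{j+1}'\equiv-\tfrac23v\zeta_{j+1}-\tfrac43Zv^2\zeta_j\equiv\tfrac23v\zeta_{j+1}.\end{gathered}$$
Thus $\eta_m'\equiv c_m\eta_{m+1}$, where $c_m$ takes the values $\frac23,-\frac23,\frac13$ periodically. Both claims follow. $\square$

*Proof of theorem 2.* We have the matrix identities
$$L=[W^2-(\operatorname{tr}W)W,v],\qquad x=W^3-(\operatorname{tr}W)W^2+e_2(W)W,\qquad y=\Omega^3+e_2(\Omega)\Omega.$$
By the last claim of lemma 3, the vectors $L\xi$, $x\xi$ and $y\xi$ belong to $\bigcup\mathcal M_m$. So lemma 6 gives the operators (17). Since $3W=Z-v^2$, the relations (18) give
$$3W\zeta_j\equiv-v^2\zeta_j,\qquad 3Wv\zeta_j\equiv\zeta_{j+1},\qquad 3Wv^2\zeta_j\equiv-v\zeta_{j+1}.$$
Therefore $9L\xi\equiv-2\eta_5$ and $27x\xi\equiv\eta_6$, that is,
$$\mathcal L_\mu=-\tfrac{27}8\partial_\tau^5+\dots,\qquad\mathcal L_x=\tfrac{27}{16}\partial_\tau^6+\dots\tag{19}$$

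The matrix $L$ of a partner is constant. Let $\chi$ be a constant row vector with $\chi L=\mu\chi$. Then $\psi=\chi\xi$ is a common eigenfunction of the three operators, with eigenvalues $(x,y,\mu)\in\Gamma$. If $\Delta(x)\ne0$, then $L$ is diagonalizable, and $\psi\ne0$ for some $\chi$. So we have common eigenfunctions for infinitely many values of $x$. A differential operator which annihilates all of them is zero. Hence the operators commute and satisfy (14).

The resulting homomorphism is injective, since $\Gamma$ is irreducible and $\mathcal L_x$ satisfies no polynomial equation. The leading coefficient of $\mathcal L_h$ is constant, since $\mathcal L_h$ commutes with $\mathcal L_x$. The order of $\mathcal L_h$ defines a valuation of the function field at which $x$ has a pole. This can only be the valuation at $\infty$. The last claim now follows by comparing (15) with (19). $\square$

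Let $\theta$ be the Riemann theta function of $\Gamma$, and let $\mathcal A$ be the Abel map based at $\infty$. Let $d\Lambda$ be the normalized differential of the second kind whose only pole is at $\infty$, with principal part $dk$. Denote its vector of $b$-periods by $2\pi iU$. We use the following form of Krichever's theorem on commuting operators of rank one (see [11], [13], [15]).

*For an embedding with the properties stated in theorem 2, there are a vector $\mathbf d\in\mathbb C^7$ and a function $c(\tau)$, $c(0)=1$, such that for every $\gamma\in\Gamma\setminus\infty$ the solutions of the system $\mathcal L_h\psi=h(\gamma)\psi$ are the constant multiples of*
$$c(\tau)\,e^{\tau\Lambda(\gamma)}\,\theta\big(\mathcal A(\gamma)+\tau U+\mathbf d\big).\tag{20}$$

Here $\mathbf d=-\mathcal A(D)-\mathcal K$, where $\mathcal K$ is the vector of Riemann constants and $D$ is the pole divisor of $\psi(\tau)/\psi(0)$. It is the least common divisor of the finite poles of $\psi^{(m)}(0)/\psi(0)$, $m\le4$. Since $\psi=\chi\xi$, it is found algebraically from the initial data.

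We turn to the inverse problem. The factor $c(\tau)$ is not known, so (20) gives only the direction of $\xi$. We remove this ambiguity by using four points $p$.

**Lemma 7.** *There are four solutions of (7) with $f(p)=0$, $p_2(0)\ne0$, whose vectors (16) can be scaled so that $\xi_1,\xi_2,\xi_3$ form a basis and $\xi_4=\xi_1+\xi_2+\xi_3$.*

*Proof.* It is enough to arrange this at $\tau=0$. The cubic $f=0$ meets the line $p_2=0$ transversally at the points $(-v_j,1,0)$. There the kernel of $Q$ is spanned by the eigenvector $\mathbf e_j$ of $v$. Along the branch through the third point it is spanned by
$$\mathbf e_3-3p_2\left(\frac{W_{13}}{v_1-v_3}\mathbf e_1+\frac{W_{23}}{v_2-v_3}\mathbf e_2\right)+O(p_2^2).$$
By i), all three coordinates of this vector are non-zero for small $p_2\neq0$. Take such a point as the fourth one. Take the other three on the three branches, sufficiently close to $p_2=0$. $\square$

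By iii), the matrix $L$ of the given solution has distinct eigenvalues $\mu_1,\mu_2,\mu_3$. Let $\gamma_j=(x,y,\mu_j)\in\Gamma$, and let $X$ be a constant matrix whose rows are the corresponding left eigenvectors. For the cloud, $\gamma_j=(1,0,\mu_j)$, the $\mu_j$ are $0$ and $\pm i|J|$, and $X$ diagonalizes the angular momentum. Let $\mathbf d_1,\dots,\mathbf d_4$ be the vectors in (20) for the four points of lemma 7. Denote by $Y_0$ the traceless part of a matrix $Y$.

**Theorem 3.** *For every generic solution of (4) there are constants $C_{jl}$ with the following property. Let $\Psi_1,\dots,\Psi_4$ be the columns with entries*
$$\Psi_{jl}=C_{jl}\,e^{\tau\Lambda(\gamma_j)}\,\theta\big(\mathcal A(\gamma_j)+\tau U+\mathbf d_l\big),\qquad j=1,2,3.\tag{21}$$
*Put $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ and $g=\Psi\operatorname{diag}(\Psi^{-1}\Psi_4)$. Then*
$$v=\tfrac32\,X^{-1}\big(g'g^{-1}\big)_0X,\qquad W_0=(v'+v^2)_0,\tag{22}$$
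*and $\operatorname{tr}W$ is determined by*
$$\tfrac23(\operatorname{tr}W)\,v=-W_0'-(vW_0+W_0v)_0.\tag{23}$$

*Proof.* The $j$-th entry of $X\xi_l$ is a common eigenfunction at $\gamma_j$. By (20), $X\xi_l=c_l(\tau)\Psi_l$ for suitable constants $C_{jl}$, which are read off from the Taylor series at $\tau=0$. By lemma 7, the entries of $\Psi^{-1}\Psi_4$ are $c_l/c_4$. So
$$g=c_4^{-1}X\,(\xi_1,\xi_2,\xi_3).$$
By (16), $g'g^{-1}=\frac23XvX^{-1}-c_4'/c_4$, which gives the first formula. The other two are the traceless parts of (4). $\square$

**Theorem 4.** *Every generic solution of (4) is meromorphic in the whole $\tau$-plane. The trace of any word in $v$ and $W$ is an abelian function on the three-dimensional variety $\mathcal P$, evaluated on the line $\tau U$. This applies in particular to the coefficients of the characteristic polynomial of $W$, which determine the ratios of the axes of the cloud.*

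*Proof.* The first claim is clear from theorem 3.

Write $g=e^{\tau\Lambda}\hat g(\tau U)$ with $\Lambda=\operatorname{diag}(\Lambda(\gamma_j))$, where $\hat g$ is meromorphic on $\mathbb C^7$. A translation by a period multiplies each theta function in (21) by a common scalar factor, a constant depending on $j$, and a constant depending on $l$. So it multiplies $\hat g$ by a scalar and, on the left, by a constant diagonal matrix. The matrices $e^{-\tau\Lambda}Xv^{(m)}X^{-1}e^{\tau\Lambda}$ are thus given by functions on $\mathbb C^7$ which are periodic up to a common conjugation. Hence the traces of words in $v$ and its derivatives are abelian functions on $\operatorname{Jac}\Gamma$, holomorphic at the origin. The same holds for $\operatorname{tr}W$. Indeed, one of $a,b$ is non-zero at $\tau=0$, and we may multiply (23) by $v$ or $v^2$ and take the trace.

By the bilinear relations, a holomorphic differential annihilates $U$ if it vanishes at $\infty$. The coverings $\Gamma\to\Gamma/\sigma$ and $\Gamma\to E$ are both ramified at $\infty$. So $U$ is annihilated by all differentials pulled back from these curves, and is tangent to $\mathcal P$. $\square$

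It remains to return to the matrix $F$ and the time $t$.

**Theorem 5.** *The function $q(t)=\operatorname{tr}FF^T$ is a quadratic polynomial with leading coefficient $2\mathcal E$, and*
$$\int\frac{dt}{q(t)}=\int\frac{d\tau}{\operatorname{tr}W^{-1}},\quad r^2=\frac q{\operatorname{tr}W^{-1}},\quad FF^T=r^2W^{-1},\quad\dot FF^{-1}=\frac{\dot r}r+\frac v{r^2}.\tag{24}$$
*Further, $F=rW^{-1/2}O$ with $O\in SO(3)$. The rotation $O$ is found from the Riccati equation*
$$u'=\tfrac12(\beta_2-i\beta_1)+i\beta_3u+\tfrac12(\beta_2+i\beta_1)u^2,\tag{25}$$
*where $\beta$ is the axial vector of the known skew-symmetric matrix $\big((W^{1/2})'+W^{1/2}v\big)W^{-1/2}$.*

*Proof.* By (1), $\ddot q=2\operatorname{tr}\dot F\dot F^T+6r^{-2}=4\mathcal E$. The formulae (24) follow from (3). The matrix $O=W^{1/2}\Phi$ is orthogonal, and each of its columns $\mathbf n$ satisfies $\mathbf n'=\beta\times\mathbf n$. The substitution $u=(n_1+in_2)/(1+n_3)$ gives (25). $\square$

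The density, the temperature and the velocity of the gas at a point of space depend only on $FF^T$ and $\dot FF^{-1}$. So theorem 3 and the quadrature in (24) give these fields completely. As in the Apel'rot case [3], a Riccati equation is left over, and we do not solve it. Here it is needed only to follow individual particles.

## 4. A new integrable case in dimension six

For a monatomic gas in $\mathbb R^n$ the adiabatic index is $1+2/n$, and the equations of the cloud are
$$\ddot F=(\det F)^{-2/n}F^{-T}.\tag{26}$$
Let $n=6$ and identify $\mathbb R^6$ with $\mathbb C^3$. The complex-linear maps $F$ form an invariant family. In terms of complex $3\times3$ matrices, the equations (26) and the vanishing of the vorticity become
$$\ddot F=|\det F|^{-2/3}(F^*)^{-1},\qquad F^*\dot F=\dot F^*F.\tag{27}$$
The axes of such a cloud are equal in pairs. Its angular momentum $J=\dot FF^*-F\dot F^*$ is an arbitrary element of $su(3)$.

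**Theorem 6.** *The system (27) admits the L-A pair (13), and the five coefficients of $R$ and $G$ are independent first integrals. For all initial data outside a proper algebraic subset, its solution is given by theorem 3 and by the formulae (24), with $F^*$ in place of $F^T$. The shape of the cloud evolves linearly on the three-dimensional variety $\mathcal P$.*

*Proof.* Use (3) with $r=|\det F|^{1/3}$ and $W=(\Phi\Phi^*)^{-1}$. By (27) the matrix $S=\dot FF^{-1}$ is Hermitian. So $\operatorname{tr}S=3\dot r/r$, and $v$ is Hermitian and traceless. The computation in section 2 again gives (4), with $x=1$ and $L=-J$.

The Hermitian pairs with $W>0$ are Zariski dense in the irreducible variety of all complex pairs with $\operatorname{tr}v=0$, $\det W=1$. By the proof of lemma 4, this variety contains generic pairs and realizes almost all $R$ and $G$. So the five integrals are independent, and theorems 1–4 apply. The proof of (24) is unchanged. $\square$

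For the system (27) the integral $y=\det[W,v]$ is purely imaginary, and in general it is not zero. Such a motion is not unitarily equivalent to a real one. The three-dimensional cloud is the special case in which the point $(1,y)$ is a branch point of $E$.
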